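\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\close}{\overline\Omega}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\ev}{\mathfrak e}
\newcommand{\WH}{W^{1,\cH}(\Omega)}
\newcommand{\WZ}{W_0^{1,\cH}(\Omega)}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\title[The sharp range of the critical double phase embeddings]{The sharp range of the critical embeddings for double phase problems with variable exponents and the boundedness of weak solutions}
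\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $\alpha\in(0,\infty]$ we determine the log-H\"older exponents $1<p(\cdot)<q(\cdot)<N$ for which the critical Sobolev and trace embeddings of Ho and Winkert hold for all nonnegative weights of class $C^\alpha$. For constant exponents the condition is $q/p\le1+\min\{\alpha,2\ev\}/N$ with zero boundary values and $q/p\le 1+\min\{\alpha,\ev\}/N$ without them, where $\ev$ is the least even integer not smaller than $q-1$. Beyond this range we find the optimal power of the weight, for constant exponents and zero boundary values. For an arbitrary bounded weight, we show that the embeddings are equivalent to the boundedness of all weak solutions of the corresponding problems with critical growth.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\geq2$, be a bounded Lipschitz domain with boundary $\Gamma$, and let
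\[
\cH(x,t)=t^{p(x)}+\mu(x)t^{q(x)},\qquad 1<p(x)<q(x)<N,\quad \mu\ge0 .
\]
Write $s^*=\frac{Ns}{N-s}$ and $s_*=\frac{(N-1)s}{N-s}$. Ho-Winkert \cite{HW} established the critical embeddings
\begin{align}
\WH&\hookrightarrow L^{\cG^*}(\Omega), &\cG^*(x,t)&=t^{p^*(x)}+\mu(x)^{\frac{q^*(x)}{q(x)}}t^{q^*(x)},\label{emb}\\
\WH&\hookrightarrow L^{\cT^*}(\Gamma), &\cT^*(x,t)&=t^{p_*(x)}+\mu(x)^{\frac{q_*(x)}{q(x)}}t^{q_*(x)}.\label{tr}
\end{align}
They deduced that, under critical growth conditions, weak solutions are bounded for the problems
\begin{align}
-\operatorname{div}\mathcal A(x,u,\nabla u)&=\mathcal B(x,u,\nabla u)\ \text{ in }\Omega, & u&=0\ \text{ on }\Gamma,\label{D}\\
-\operatorname{div}\mathcal A(x,u,\nabla u)&=\mathcal B(x,u,\nabla u)\ \text{ in }\Omega, & \mathcal A(x,u,\nabla u)\cdot\mathbf n&=\mathcal C(x,u)\ \text{ on }\Gamma,\label{N}
\end{align}
where $\mathbf n$ is the outer normal. Their hypotheses are that $p,q,\mu$ are Lipschitz continuous and that
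\[
\gamma(x):=N\Big(\frac{q(x)}{p(x)}-1\Big)
\]
is smaller than $1$ on $\close$.

Cianchi-Diening \cite{CD} later proved a Sobolev embedding for general Musielak-Orlicz spaces under the conditions known as (A0) and (A1). For constant exponents, (A1) reads
\begin{equation}\label{A1}
\mu(x)\le C\big(\mu(y)+|x-y|^\gamma\big).
\end{equation}
For nonnegative weights of class $C^\alpha$ this holds when $\gamma\le\min\{\alpha,2\}$, see Borowski-Chlebicka-De Filippis-Miasojedow \cite{BCDM}. For $\gamma>2$ it fails already for $\mu(x)=x_1^2$. Missaoui-Bahrouni-Ounaies \cite{MBO} proved boundedness for critical Musielak-Orlicz problems, assuming (A1) in the Dirichlet case and a Lipschitz type condition in the Neumann case.

Two recent works go beyond \eqref{A1} for other questions, both with constant exponents. Adamadze-Diening-Kopaliani-Ok \cite{ADKO} obtained maximal estimates, Sobolev-Poincar\'e inequalities and H\"older regularity under a Muckenhoupt condition. That condition also excludes $x_1^2$ when $\gamma>2$ and $q\le3$, since on shrinking cubes it would force $x_1^2\in A_q$. Borowski \cite{Bor} ruled out the Lavrentiev gap for $\mu\in C^\alpha$ with arbitrarily large $\alpha$ when $q\le p+\alpha\max\{1,p/N\}$. This suggests that \eqref{emb} might hold whenever $\gamma\le\alpha$, and hence with no gap condition for smooth weights.

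Our first aim is to show that this guess is false and to find the exact range. Let
\[
\ev(t):=\text{the least even integer}\ \ge t-1,\qquad t>1 .
\]
For constant exponents, Theorem \ref{main} states that the following hold for all nonnegative $\mu\in C^\alpha$, $0<\alpha\le\infty$, exactly under the indicated conditions:
\begin{align*}
\WZ\hookrightarrow L^{\cG^*}(\Omega)\quad&\Longleftrightarrow\quad \frac qp\le1+\frac{\min\{\alpha,2\ev(q)\}}N,\\
\text{each of \eqref{emb} and \eqref{tr}}\quad&\Longleftrightarrow\quad \frac qp\le1+\frac{\min\{\alpha,\ev(q)\}}N .
\end{align*}
The theorem gives the corresponding necessary and sufficient conditions for log-H\"older exponents. For smooth weights, the bound $\gamma\le2$ coming from \eqref{A1} is thus replaced by $\gamma\le2\ev(q)$, which is always at least $4$, and by $\gamma\le\ev(q)$, which is at least $4$ when $q>3$. For constant exponents and $\alpha\le2$, the sufficiency for the embeddings in $\Omega$ already follows from \cite{CD,BCDM}.

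The number $\ev(q)$ arises as follows. A nonnegative smooth function vanishes to even order across a hypersurface, and the weighted $q$-energy does not see a jump across it once this order reaches $q-1$. A point is trapped if it lies between two such barriers, or between one barrier and $\Gamma$. We show that in the above ranges one can always escape along a fixed proportion of the rays issuing from the point.

Secondly, we study the target space. For constant exponents and zero boundary values, Theorem \ref{opt} gives the optimal power of $\mu$ for all $1<p<q<N$ and all $\alpha$. Proposition \ref{noopt} shows that no generalized $\Phi$-function is an optimal target, which answers a question raised in the introduction of \cite{HW}. We do not determine the optimal power beyond the sharp range for traces, for $\WH$ or for variable exponents, and we do not treat $q\geq N$.

Thirdly, for any bounded weight, Theorem \ref{bdd} shows that all weak solutions of \eqref{D} or \eqref{N} with critical growth are bounded if and only if the corresponding embeddings hold. The sufficiency is a De Giorgi iteration in the spirit of Ho-Kim-Winkert-Zhang \cite{HKWZ} and \cite{HW}. For related links between Sobolev inequalities and bounded solutions of degenerate equations, see Hafeez-Lavier-Williams-Korobenko \cite{HLWK} and Cruz-Uribe-MacDonald-Rodney \cite{CMR}.

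Our proofs use several classical devices: Hedberg's splitting of potentials \cite{Hed}, Maz'ya's truncation \cite{Maz}, a special case of Sawyer's two-weight maximal inequality \cite{Saw}, and sublevel set estimates by Lagrange interpolation as in Carbery-Christ-Wright \cite{CCW}. Polynomials also play a central role in \cite{Bor}.

Section \ref{S2} collects the notation and a representation formula. The sharp range is established in Section \ref{S3}, target spaces are discussed in Section \ref{S4}, and Section \ref{S5} deals with boundedness.

\section{Preliminaries and Notations}\label{S2}

We write $\sigma$ for the surface measure on $\Gamma$, and $|\cdot|$ for Lebesgue measure or the surface measure on $S^{N-1}$. The minimum and maximum of $s\in C(\close)$ are $s^-$ and $s^+$. The following hypothesis is in force throughout.
\begin{itemize}
\item[(H)] The functions $p,q$ satisfy $1<p<q<N$ on $\close$ and are log-H\"older continuous, that is, $|p(x)-p(y)|+|q(x)-q(y)|\le C/\log(e+|x-y|^{-1})$. The weight $\mu\colon\R^N\to[0,\infty)$ is a bounded Borel function.
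\end{itemize}
Put $D=2\max\{1,\operatorname{diam}\Omega\}$. If $s$ is log-H\"older continuous, as are $1/p$, $1/q$, $\gamma$ and the critical exponents, then
\begin{equation}\label{log}
t^{s(x)}\le C(K,s)\,t^{s(y)}\quad\text{whenever }|x-y|\le r\le D\text{ and } K^{-1}r^K\le t\le Kr^{-K}.
\end{equation}

For $0<\alpha<\infty$, let $C^\alpha$ consist of the functions on $\R^N$ whose derivatives up to order $\lceil\alpha\rceil-1$ are bounded, those of top order being H\"older continuous with exponent $\alpha+1-\lceil\alpha\rceil\in(0,1]$. Let $C^\infty=\bigcap_\alpha C^\alpha$, and let $C^\alpha_+$ be the set of members of $C^\alpha$ that are nonnegative on $\R^N$. For $\alpha\le1$, every nonnegative $\mu\in C^{0,\alpha}(\close)$ extends to a member of $C_+^\alpha$. Multiplying $\mu$ by a positive constant changes none of our spaces.

A generalized $\Phi$-function is a map $\psi\colon\Omega\times[0,\infty)\to[0,\infty)$ that is measurable in $x$, continuous and convex in $t$, and vanishes exactly for $t=0$. The space $L^\psi$ carries the Luxemburg norm. The space $\WH$ consists of the $u\in W^{1,1}(\Omega)$ with
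\[
\cE(u):=\int_\Omega\big[\cH(x,|\nabla u|)+\cH(x,|u|)\big]\dd x<\infty,
\]
and $\WZ$ is the closure of $C_c^\infty(\Omega)$ in it. Both are reflexive Banach spaces, in which boundedness and convergence in norm and in terms of $\cE$ are equivalent, see \cite[Section 2]{CGHW}. Both are stable under composition with Lipschitz functions vanishing at $0$; for $\WZ$ this follows by approximation and weak closedness.

We use three standard facts on Lipschitz domains. Every $x\in\close$ is the vertex of an open cone in $\Omega$ of fixed height and aperture. For $u\in W^{1,1}(\Omega)$ and a.a.\ $y\in\Omega$,
\begin{equation}\label{riesz}
|u(y)|\le C\|u\|_1+C\int_\Omega|\nabla u(z)|\,|y-z|^{1-N}\dd z,
\end{equation}
see \cite[Lemma 4.15]{AF}. Finally, $r^{-N}\int_{B_r(x)\cap\Omega}|u-u(x)|\dd y\to0$ as $r\to0$ for a.a.\ $x\in\Omega$ and, with $u(x)$ the trace, for $\sigma$-a.a.\ $x\in\Gamma$, see \cite[Section 5.3]{EG}. We call such $x$ Lebesgue points.

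Given $x\in\close$ and a Borel set $\Sigma\subset S^{N-1}$, put $A_r=\{x+t\omega:\omega\in\Sigma,\ r/2<t<r\}$ and
\[
I(r)=r^{-N}\int_{A_r\cap\Omega}|\nabla u|\dd y,\qquad J(r)=r^{-N}\int_{B_r(x)\cap\Omega}|\nabla u|\dd y .
\]

\begin{lemma}\label{rays}
Let $u\in W^{1,1}(\Omega)$, $x\in\close$ and $0<\rho\le1$.
\begin{itemize}
\item[(i)] We have $\rho^{-N}\int_{B_\rho(x)\cap\Omega}|u|\dd y\le C\|u\|_1+C\int_\rho^DJ(r)\dd r$.
\item[(ii)] Let $x$ be a Lebesgue point and $|\Sigma|\ge c_0>0$. Suppose that $x+t\omega\in\Omega$ for all $\omega\in\Sigma$ and $0<t<\rho$, or that $x\in\Omega$ and $u\in W_0^{1,1}(\Omega)$. Let $F$ be a Borel set meeting each segment $\{x+t\omega:\rho/4<t<\rho/2\}$, $\omega\in\Sigma$, in length at least $\rho/8$. Then
\[
|u(x)|\le C\rho^{-N}\int_{F\cap\Omega}|u|\dd y+C\int_0^\rho I(r)\dd r,\qquad C=C(N,c_0).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (i), integrate \eqref{riesz} over $B_\rho(x)\cap\Omega$ and use
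\[
\rho^{-N}\int_{B_\rho(x)}|y-z|^{1-N}\dd y\le C\max\{\rho,|x-z|\}^{1-N}\le C\int_{\max\{\rho,|x-z|\}}^Dr^{-N}\dd r .
\]
For (ii), extend $u$ by zero in the second case. For a.a.\ $\omega\in\Sigma$ and a.a.\ $t_1,t_2\in(0,\rho/2)$,
\[
|u(x+t_1\omega)|\le|u(x+t_2\omega)|+\int_0^{\rho/2}|\nabla u(x+t\omega)|\dd t .
\]
Average over $t_1\in(\delta/2,\delta)$, over the $t_2\in(\rho/4,\rho/2)$ with $x+t_2\omega\in F$, and over $\omega\in\Sigma$. Then let $\delta\to0$. The last term gives $C\int_0^\rho I(r)\dd r$ by polar coordinates, since $t^{1-N}\le C\int_t^{2t}r^{-N}\dd r$.
\end{proof}

\section{The sharp range of the critical embeddings}\label{S3}

We begin with potential estimates. Fix $\eta\in(0,q^--1)$ and put $\vartheta=\min\{p^-,1+\eta/2\}$. For $u\in\WH$ with $\cE(u)\le1$, let $g=1+\cH(\cdot,|u|)+\cH(\cdot,|\nabla u|)$ and
\[
G_r(x)=1+\Big(r^{-N}\int_{B_r(x)\cap\Omega}g^{1/\vartheta}\dd y\Big)^\vartheta,\qquad \cW_s(x)=\int_0^DG_r(x)^{1/s(x)}\dd r\quad(s=p,q).
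\]
By H\"older's inequality, $1\le G_r\le Cr^{-N}$ for $r\le D$. In particular $\cW_s\ge1$. The key condition on the weight, at a point $x$ with $m=\mu(x)>0$, is
\begin{equation}\label{E}
\int_{A_r}\Big(\frac{m}{\mu(y)}\Big)^{\frac1{q(x)-1-\eta}}\dd y\le Kr^N .
\end{equation}

\begin{lemma}\label{pot}
Let $\mu\le1$, $\cE(u)\le1$ and $x\in\close$. The following hold with constants independent of $u,x,r$.
\begin{itemize}
\item[(i)] For $r\le D$ we have $J(r)\le CG_r(x)^{1/p(x)}$ and $r^{\gamma(x)/q(x)}J(r)\le CG_r(x)^{1/q(x)}$.
\item[(ii)] There is $r_0>0$ such that $r\le r_0$, $r^{\gamma(x)}\le m$ and \eqref{E} imply $m^{1/q(x)}I(r)\le CG_r(x)^{1/q(x)}$.
\item[(iii)] For $s=p,q$ we have $\int_\Omega\cW_s^{s^*}\dd x+\int_\Gamma\cW_s^{s_*}\dd\sigma\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p_r,q_r$ be the infima of $p,q$ over $B_r(x)\cap\Omega$.

(i) Since $|\nabla u|\le g^{1/p_r}$ there, H\"older's inequality and \eqref{log} give $J(r)\le CG_r^{1/p_r}\le CG_r^{1/p(x)}$. The second bound follows because $G_r^{1/p(x)-1/q(x)}\le Cr^{-\gamma(x)/q(x)}$.

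(ii) Choose $r_0$ so that $q_r\ge q(x)-\eta/2$ for $r\le r_0$. Then $q_r-\vartheta\ge q(x)-1-\eta$. As $g/\mu\ge1$, we have $|\nabla u|\le(g/\mu)^{1/q_r}$. H\"older's inequality and \eqref{E} yield
\[
I(r)\le G_r^{1/q_r}\Big(r^{-N}\int_{A_r}\mu^{-\frac1{q_r-\vartheta}}\dd y\Big)^{\frac{q_r-\vartheta}{q_r}}\le C\Big(\frac{G_r}m\Big)^{1/q_r}.
\]
Since $1\le G_r/m\le Cr^{-N-\gamma^+}$, \eqref{log} allows us to replace $q_r$ by $q(x)$.

(iii) Let $\nu$ be Lebesgue measure on $\Omega$ and $d=N$, or $\nu=\sigma$ and $d=N-1$. Then $\nu(B_r)\le Cr^d$. Put $M(x)=\sup_{r\le D}r^{N-d}G_r(x)$. We claim that $\int M\dd\nu\le C$.

Given a Borel function $r(\cdot)$ with values in $(0,D]$, let
\[
Tf(x)=r(x)^{-N}\int_{B_{r(x)}(x)}|f|\dd y,\qquad \mathrm d\tilde\nu=r(x)^{N-d}\dd\nu .
\]
By Vitali's lemma, $\{Tf>t\}$ is covered by sets $\{x\in5B_i:r(x)\le2r_i\}$, where the balls $B_i$ are disjoint, have radii $r_i$ and satisfy $\int_{B_i}|f|\dd y>tr_i^N$. Each of these sets has $\tilde\nu$-measure at most $Cr_i^N$. So $T$ is of weak type $(1,1)$, and it is bounded on $L^\infty$. By interpolation it maps $L^\vartheta(\R^N)$ to $L^\vartheta(\tilde\nu)$, uniformly in $r(\cdot)$. Taking $f=g^{1/\vartheta}\chi_\Omega$ proves the claim.

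With $R=M(x)^{-1/d}$ and $s=s(x)\in(1,N)$ we now obtain
\[
\cW_s(x)\le\int_0^R\big(M(x)r^{d-N}\big)^{1/s}\dd r+C\int_R^\infty r^{-N/s}\dd r\le CM(x)^{\frac{N-s}{ds}},
\]
and (iii) follows.
\end{proof}

This gives a criterion that requires no smoothness of the weight.

\begin{proposition}\label{crit}
Let $\mu\le1$ and $S\in\{\Omega,\Gamma\}$. Suppose there are $\eps,c_0,K>0$ and $\eta\in(0,q^--1)$ with the following property. For every $x\in S$ with $m=\mu(x)>0$ there is a Borel set $\Sigma$ with $|\Sigma|\ge c_0$ such that \eqref{E} holds for all $r\le\rho:=(\eps m)^{1/\gamma(x)}$.

If $S=\Omega$, then $\WZ\hookrightarrow L^{\cG^*}(\Omega)$. If, in addition, always $x+t\omega\in\Omega$ for $\omega\in\Sigma$ and $0<t<\rho$, then \eqref{emb} holds when $S=\Omega$, and \eqref{tr} holds when $S=\Gamma$.
\end{proposition}

\begin{proof}
Decreasing $\eps$, we may assume $\eps\le1$ and $\rho\le\min\{1,r_0\}$. Let $\cE(u)\le1$ and let $x\in S$ be a Lebesgue point. Letting the radius tend to $0$ in Lemma \ref{rays}(i) and using Lemma \ref{pot}(i), we get $|u(x)|\le C\cW_p(x)$. If $m>0$, Lemma \ref{rays} with $F=B_\rho(x)$ gives
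\[
|u(x)|\le C+C\int_0^\rho I(r)\dd r+C\int_\rho^DJ(r)\dd r .
\]
For $r\le\rho$ we use Lemma \ref{pot}(ii). For $r\geq\rho$ we have $m\le r^{\gamma(x)}/\eps$ and use Lemma \ref{pot}(i). Hence $m^{1/q(x)}|u(x)|\le C\cW_q(x)$, and Lemma \ref{pot}(iii) finishes the proof.
\end{proof}

The hypothesis is satisfied under \eqref{A1}, with $\Sigma$ the set of directions of an interior cone. It is empty for $\mu\equiv0$, so we recover
\begin{equation}\label{pemb}
W^{1,p(\cdot)}(\Omega)\hookrightarrow L^{p^*(\cdot)}(\Omega),\qquad W^{1,p(\cdot)}(\Omega)\hookrightarrow L^{p_*(\cdot)}(\Gamma).
\end{equation}

Now let $\mu\in C_+^\alpha$ with $\alpha<\infty$. We call $\mu$ normalized if its restriction to every line has $C^\alpha$-norm at most $1$. Let $m=\mu(x)>0$, $r>0$, and let $b\ge0$ be an even integer. A direction $\omega$ is called \emph{$(b,r)$-good} at $x$ if
\[
\big|\{t\in(r/2,r):\mu(x+t\omega)<\eps_0ms^b\}\big|\le sr\quad\text{for all }s\in(0,1],
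\]
where $\eps_0$ is the constant of the next lemma.

\begin{lemma}\label{oneD}
There is $\eps_0=\eps_0(\alpha)\in(0,1)$ such that the following hold for every normalized $\mu\in C_+^\alpha$ and every $x$ with $m=\mu(x)>0$.
\begin{itemize}
\item[(i)] If $r^{\min\{\alpha,b+2\}}\le\eps_0m$, then every direction is $(b,r)$-good.
\item[(ii)] There is a closed set $\Sigma_x$ with $|\Sigma_x|\ge\frac12|S^{N-1}|$ whose elements are $(b,r)$-good for all pairs $(b,r)$ with $r^{\min\{\alpha,2b+4\}}\le\eps_0m$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f(t)=\mu(x+t\omega)$ and $n_0=\lceil\alpha\rceil$. In this proof constants depend only on $\alpha$. For distinct nonzero nodes $t_1,\dots,t_n$ with $1\le n\le n_0$, Lagrange's formula reads
\begin{equation}\label{lag}
m=\sum_if(t_i)\prod_{j\ne i}\frac{t_j}{t_j-t_i}+\mathcal R,\qquad \mathcal R=f[0,t_1,\dots,t_n]\prod_j(-t_j).
\end{equation}
If $n<n_0$, the divided difference is at most $1$ in modulus, so $|\mathcal R|\le\prod_j|t_j|$. If $n=n_0$, let $\Delta$ be the diameter of $\{0,t_1,\dots,t_n\}$. The recursion and the mean value theorem for divided differences express $f[0,t_1,\dots,t_n]$ as a difference of two values of $f^{(n-1)}$ at distance at most $\Delta$, divided by $(n-1)!\,\Delta$. So in this case $|\mathcal R|\le\Delta^\alpha$.

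Suppose that $\omega$ is not $(b,r)$-good. Then $f<\eps_0ms^b$ on a set $T\subset(r/2,r)$ with $|T|>sr$, for some $s\in(0,1]$. For any $0\le\ell\le\min\{n_0,b+2\}$ we choose $\ell$ positive nodes as follows. If $\ell$ is odd, we take $\ell$ points of $T$. If $\ell\geq2$ is even, we take $\ell-1$ points of $T$ and the point $2r$. The points of $T$ can be chosen with mutual distances at least $sr/(2\ell)$, and there are at most $b+1$ of them.

We claim that these nodes contribute at most $C\eps_0m$ to the sum in \eqref{lag}, whatever negative nodes are added. A negative node $t_j$ and a positive node $t_i$ produce a factor $t_j/(t_j-t_i)\in(0,1)$. Hence the coefficient of $f(2r)$ contains exactly $\ell-1$ negative factors. This number is odd and $f\geq0$, so the term is nonpositive. The coefficient of a node in $T$ is at most $2(2\ell/s)^{\min\{b,\ell\}}\le Cs^{-b}$ in modulus, and $f<\eps_0ms^b$ there. This proves the claim. The same applies to $-\omega$, with negative nodes.

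(i) If $\omega$ is not $(b,r)$-good, take $n=\ell=\min\{n_0,b+2\}$. Then $|\mathcal R|\le Cr^{\min\{\alpha,b+2\}}\le C\eps_0m$. Thus $m\le C\eps_0m$, which is false for small $\eps_0$.

(ii) Let $\Sigma_x$ be the set of directions that are good for all the pairs in question. It is closed by Fatou's lemma, so it suffices to show that it contains $\omega$ or $-\omega$. If not, $\omega$ fails for a pair $(b_1,r_1)$ and $-\omega$ fails for a pair $(b_2,r_2)$. Since $m\le1$, we have $r_i\le1$, and hence $r_i^\alpha\le\eps_0m$ and $r_i^{2b_i+4}\le\eps_0m$.

If $b_1+b_2+4<n_0$, we take $\ell_i=b_i+2$ nodes on the respective sides and get $|\mathcal R|\le Cr_1^{b_1+2}r_2^{b_2+2}\le C\eps_0m$. Otherwise we take $\ell_i\le b_i+2$ nodes with $\ell_1+\ell_2=n_0$ and get $|\mathcal R|\le C\max_ir_i^\alpha\le C\eps_0m$. In both cases \eqref{lag} again gives $m\le C\eps_0m$.
\end{proof}

If all directions in $\Sigma$ are $(b,r)$-good, polar coordinates give
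\begin{equation}\label{sub}
\big|\{y\in A_r:\mu(y)<\eps_0ms^b\}\big|\le Csr^N\quad\text{for all }s>0 .
\end{equation}
Summing over the levels $s=2^{-i}$, we see that
\begin{equation}\label{subE}
\text{\eqref{sub} with $b\le q(x)-1-2\eta$ implies \eqref{E}, with $K$ independent of $x$ and $r$.}
\end{equation}

All our counterexamples use weights of the following kind.

\begin{remark}\label{glue}
Let $B_j$ be disjoint balls with centers $z_j$, and let $0\le\chi_j\in C_c^\infty(B_j)$ equal $1$ near $z_j$. Consider
\[
\mu=\sum_j\mu_j,\qquad\mu_j(x)=c_j\chi_j(x)\,h_j^nP\Big(\frac{x-z_j}{h_j}\Big),\quad 0<h_j\le1,
\]
where the coordinates in $P$ may be rotated depending on $j$, and either
\begin{itemize}
\item[(A)] $n=\alpha<\infty$ and $0\le P\in C_c^\infty(B_1(0))$ with $P(0)>0$, or
\item[(B)] $P\ge0$ is a polynomial of degree $n$.
\end{itemize}
The $C^\alpha$-norm of $\mu_j/c_j$ in case \textup{(A)}, and each of its $C^\ell$-norms in case \textup{(B)}, is bounded independently of $h_j$. So if the $c_j\in(0,1]$ are small enough, then $\mu\in C_+^\alpha$ for every subsequent choice of the $h_j$.
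\end{remark}

For $\alpha\in(0,\infty]$ we introduce the following conditions.
\begin{itemize}
\item[(R$_\Omega$)] There is $\eta\in(0,q^--1)$ such that $\gamma(x)\le\min\{\alpha,2\ev(q(x)-\eta)\}$ for all $x\in\close$.
\item[(R$_\Gamma$)] There is $\eta\in(0,q^--1)$ such that $\gamma(x)\le\min\{\alpha,\ev(q(x)-\eta)\}$ for all $x\in\Gamma$.
\end{itemize}
The function $\ev$ is nondecreasing and left continuous. So $\eta$ may always be decreased, and it can be dropped for constant exponents. For $\alpha\le2$ the conditions just say that $\gamma\le\alpha$ on $\close$ and on $\Gamma$, respectively.

\begin{theorem}\label{main}
Let $p,q$ be as in \textup{(H)} and let $\alpha\in(0,\infty]$.
\begin{itemize}
\item[(i)] $\WZ\hookrightarrow L^{\cG^*}(\Omega)$ for all $\mu\in C_+^\alpha$ if and only if \textup{(R$_\Omega$)} holds.
\item[(ii)] $\WH\hookrightarrow L^{\cT^*}(\Gamma)$ for all $\mu\in C_+^\alpha$ if and only if \textup{(R$_\Gamma$)} holds.
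\item[(iii)] $\WH\hookrightarrow L^{\cG^*}(\Omega)$ for all $\mu\in C_+^\alpha$ if and only if \textup{(R$_\Omega$)} and \textup{(R$_\Gamma$)} hold.
\end{itemize}
\end{theorem}

\begin{proof}
\step{Step 1. Sufficiency.}
Replacing $\alpha$ by $\min\{\alpha,\gamma^+\}$, we may assume that $\alpha<\infty$ and that $\mu$ is normalized. We verify the hypothesis of Proposition \ref{crit} with $\eta/3$ in place of $\eta$. Let $m=\mu(x)>0$ and $\rho=(\eps m)^{1/\gamma(x)}$, where $\eps\le\eps_0$ is so small that $\rho$ is below the height of the interior cones.

Consider first case (i), or case (iii) with $\operatorname{dist}(x,\Gamma)>\rho$. Take $\Sigma=\Sigma_x$ and $b=\ev(q(x)-\eta)-2<q(x)-1-\eta$. By (R$_\Omega$), for $r\le\rho$ we have $r^{\min\{\alpha,2b+4\}}\le r^{\gamma(x)}\le\eps_0m$. So Lemma \ref{oneD}(ii) and \eqref{subE} apply.

In the remaining cases there is $z\in\Gamma$ with $|x-z|\le\rho$. Let $\Sigma$ be the set of directions of the interior cone at $x$, and let $b=\ev(q(z)-\eta)-2$. By (R$_\Gamma$) and \eqref{log}, for $r\le\rho$,
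\[
r^{\min\{\alpha,b+2\}}\le\rho^{\gamma(z)}\le C\rho^{\gamma(x)}=C\eps m .
\]
For small $\eps$, the right-hand side is at most $\eps_0m$, and $b<q(z)-1-\eta\le q(x)-1-2\eta/3$. So Lemma \ref{oneD}(i) and \eqref{subE} apply.

\step{Step 2. Necessity: the model problem.}
If (R$_\Omega$) fails, put $k=2$, $S=\close$ and $\Pi=\R^N$. If (R$_\Gamma$) fails, put $k=1$, $S=\Gamma$ and $\Pi=\{y_N>0\}$. For $k=2$ we call the points of $\Omega$ regular. For $k=1$ we call $z\in\Gamma$ regular if, in suitably rotated coordinates, the indicator function of $(\Omega-z)/h$ tends to that of $\Pi$ in $L^1_{\rm loc}$ as $h\to0$, and the surface measure of $(\Gamma-z)/h$ tends weakly to that of $\partial\Pi$. This holds at $\sigma$-a.a.\ points. So in both cases the regular points are dense in $S$.

Apply the failure of the condition with $\eta\to0$ and pass to a subsequence. We find $x_0\in S$ and a number $n$ such that there are regular points $z\ne x_0$ with $\gamma(z)>n$ arbitrarily close to $x_0$. Moreover, with $q_0=q(x_0)$, either (A) $n=\alpha$, or (B) $n=ka$ with an even integer $a\ge q_0-1$. In case (A) take $P$ as in Remark \ref{glue}. In case (B) take
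\[
P(y)=(|y|^2-1)^a\quad\text{if }k=2,\qquad P(y)=(y_N-1)^a\quad\text{if }k=1 .
\]
For a Lipschitz function $\phi\ge0$ with compact support and $1<t<N$, let
\[
U_t(\phi)=\int_\Pi P|\nabla\phi|^t\dd y,\qquad V_t(\phi)=\int_\Pi(P^{1/t}\phi)^{t^*}\dd y,\qquad T_t(\phi)=\int_{\partial\Pi}(P^{1/t}\phi)^{t_*}\dd y' .
\]
The quantity $T_t$ is used only for $k=1$. We claim that for every $j$ there is $\phi_j$ with
\begin{equation}\label{model}
U_{q_0}(\phi_j)<1,\qquad V_{q_0}(\phi_j)>j,\qquad T_{q_0}(\phi_j)>j .
\end{equation}
By homogeneity, it suffices to make $U_{q_0}^{1/q_0}$ arbitrarily small compared with $V_{q_0}^{1/q_0^*}$ and $T_{q_0}^{1/(q_0)_*}$.

In case (A), take $\phi=1$ on $B_1(0)$, so that $U_{q_0}=0$. In case (B), let $\theta(t)=\log(t/\delta)/\log(1/(2\delta))$ on $[\delta,1/2]$, extended by $0$ to the left and by $1$ to the right. Since $a\ge q_0-1$,
\[
\int_0^1t^a|\theta'|^{q_0}\dd t\le\big(\log(1/(2\delta))\big)^{1-q_0}\to0\quad\text{as }\delta\to0 .
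\]
For $k=2$, the function $\phi(y)=\theta(1-|y|)$ has $U_{q_0}\to0$ and $V_{q_0}\ge c>0$. For $k=1$, fix a nontrivial $0\le\chi\in C_c^\infty(\R^{N-1})$ and take $\phi(y)=\theta(1-y_N)\chi(y'/L)$, cut off in $\{y_N<-1\}$. If $\delta$ is small depending on $L$, then $U_{q_0}\le CL^{N-1-q_0}$, while $V_{q_0},T_{q_0}\ge cL^{N-1}$. Since
\[
\frac{N-1-q_0}{q_0}<\frac{N-1}{q_0^*}<\frac{N-1}{(q_0)_*},
\]
letting $L\to\infty$ proves the claim.

\step{Step 3. Necessity: rescaling.}
Choose regular points $z_j\to x_0$ with $\gamma(z_j)>n$, which are centers of disjoint balls $B_j$, such that \eqref{model} persists with $q(z_j)$ in place of $q_0$. Let $\mu$ be as in Remark \ref{glue}. Fix $j$ and drop it from the notation. Put
\[
m=ch^n,\qquad M=m^{-1/q(z)}h^{1-N/q(z)},\qquad u(x)=M\phi\Big(\frac{x-z}h\Big).
\]
For small $h$ we have $h^{n+1}\le m\le1$. Moreover, the support of $u$ lies in $B_{\sqrt h}(z)$, and $\mu(z+hy)=mP(y)$ on it. By \eqref{log}, in powers of $h$, $m$ and $M$ we may freeze the exponents at $z$, at the cost of a factor $C_0$ that does not depend on $j$. With the exponents evaluated at $z$,
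\[
m(M/h)^qh^N=(m^{1/q}M)^{q^*}h^N=(m^{1/q}M)^{q_*}h^{N-1}=1,\qquad (M/h)^ph^N=c^{-p/q}h^{(\gamma-n)p/q}.
\]
The last quantity tends to $0$ with $h$, and so do the terms of order zero in $\cE(u)$. Changing variables, we obtain
\[
\limsup_{h\to0}\cE(u)\le C_0U_{q(z)}(\phi),\qquad\liminf_{h\to0}\int_\Omega\cG^*(x,u)\dd x\ge\frac{V_{q(z)}(\phi)}{C_0},
\]
and for $k=1$ also $\liminf_{h\to0}\int_\Gamma\cT^*(x,u)\dd\sigma\ge T_{q(z)}(\phi)/C_0$.

Choosing each $h_j$ small enough, we get a sequence $(u_j)$ that is bounded in $\WH$ and unbounded in $L^{\cG^*}(\Omega)$. For $k=1$ it is also unbounded in $L^{\cT^*}(\Gamma)$, and for $k=2$ it lies in $\WZ$.
\end{proof}

\section{Optimal target spaces}\label{S4}

Within the range of \cite{HW}, the power $q^*/q$ of the weight cannot be lowered, see \cite[Proposition 3.5]{HW}. We now find the best power for all constant exponents. Let $\bar\alpha=\min\{\alpha,\gamma\}$ and
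\[
\beta(b)=\frac{b+1-q}{b+1-q/p},\qquad
\Lambda=1+\max\Big\{\frac{\min\{q,\gamma-\bar\alpha\}}{\bar\alpha},\ \max_b\frac{\min\{q,\beta(b)(\gamma-2b)\}}{2b}\Big\}.
\]
The inner maximum runs over the even integers $b$ with $q-1\le b<\bar\alpha/2$, and is omitted if there are none. For Lipschitz weights, for instance, $\Lambda=\max\{1,\min\{\gamma,1+q\}\}$.

\begin{theorem}\label{opt}
Let $1<p<q<N$ be constant, $\alpha\in(0,\infty]$, $\lambda>0$ and $\cG_\lambda(x,t)=t^{p^*}+\mu(x)^{\lambda q^*/q}t^{q^*}$. Then $\WZ\hookrightarrow L^{\cG_\lambda}(\Omega)$ for all $\mu\in C_+^\alpha$ if and only if $\lambda\ge\Lambda$ and, in case $\gamma>2\ev(q)$, also $\lambda>1$.
\end{theorem}

\begin{proof}
With all norms taken over $B\cap\Omega$, put
\[
E(u;B)=\|u\|_p+\|\nabla u\|_p+\|\mu^{1/q}u\|_q+\|\mu^{1/q}\nabla u\|_q,\qquad E(u)=E(u;\Omega).
\]
In view of \eqref{pemb}, the embedding is equivalent to
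\begin{equation}\label{ineq}
\|\mu^{\lambda/q}u\|_{q^*}\le CE(u)\quad\text{for all }u\in\WZ .
\end{equation}

\step{Step 1. Necessity.}
By Theorem \ref{main}(i), $\lambda=1$ is excluded when $\gamma>2\ev(q)$. For the other conditions we use Remark \ref{glue} with balls in $\Omega$. It suffices to make the quotient $Q=\|\mu^{\lambda/q}u\|_{q^*}/E(u)$ exceed $j$ for some $u$ supported near $z=z_j$. Fix $\phi\in C_c^\infty(\R^N)$ with $\phi=1$ on $B_1(0)$.

For $P=1$ and $u=\phi((x-z)/h)$, the quotient tends to a fixed positive multiple of $c_j^{(\lambda-1)/q}$ as $h\to0$. Since $c_j$ may be arbitrarily small, $\lambda\geq1$ is necessary.

If $\alpha<\gamma$, take weights of type (A) and the same $u$. With $c>0$ independent of $h$, we find
\[
Q\ge c\,\frac{h^{\alpha(\lambda-1)/q}}{h^{(\gamma-\alpha)/q}+h}.
\]
So $\alpha(\lambda-1)\ge\min\{q,\gamma-\alpha\}$ is necessary.

If $b$ is even and $q-1<b<\gamma/2$, take $P=(|y|^2-1)^b$ and
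\[
u=\min\Big\{1,\frac{(h-|x-z|)_+}{sh}\Big\},\qquad s^{b+1-q/p}=h^{\gamma-2b}.
\]
The gradient is supported in a layer of width $sh$, on which $\mu\le Cs^bh^{2b}$. Dividing numerator and denominator by $h^{(2b+N)/q-1}$, we get
\[
Q\ge c\,\frac{h^{2b(\lambda-1)/q}}{s^{(b+1-q)/q}+s^{1/p-1}h^{(\gamma-2b)/q}+h}=c\,\frac{h^{2b(\lambda-1)/q}}{2h^{\beta(b)(\gamma-2b)/q}+h}.
\]
So $2b(\lambda-1)\ge\min\{q,\beta(b)(\gamma-2b)\}$ is necessary. Altogether, $\lambda\geq\Lambda$.

\step{Step 2. Sufficiency: a pointwise estimate.}
We may assume that $\alpha=\bar\alpha\le\gamma$ and that $\mu$ is normalized. Let $n$ be the smallest number $2b$, with $b$ even and $q-1\le b<\alpha/2$, such that $2b(\lambda-1)\ge q$. If there is none, let $n=\alpha$. Since $\lambda\geq\Lambda$,
\begin{equation}\label{alt}
n(\lambda-1)\ge q\quad\text{or}\quad n\lambda\ge\gamma .
\end{equation}
Let $\mathcal I$ be the set of even $b$ with $q-1\le b<n/2$. For each $b\in\mathcal I$ there is a real number $b'\ge b$ such that
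\begin{equation}\label{bprime}
b'>q-1\quad\text{and}\quad 2b(\lambda-1)\ge\beta(b')(\gamma-2b).
\end{equation}
Indeed, if $b>q-1$ we take $b'=b$. If $b=q-1$, then $\gamma>2\ev(q)$, hence $\lambda>1$, and any $b'>b$ close to $b$ will do.

Let $v\in\WZ$ with $E(v)=1$, so that $\cE(v)\le1$. Define $I,J,G_r,\cW_q$ for $v$, with $\eta=(q+1-\ev(q))/2$ replaced by $\min\{\eta,(q-1)/2\}$. Let $x\in\Omega$ be a Lebesgue point with $m=\mu(x)>0$, and let $\Sigma=\Sigma_x$. For a small fixed $\eps\le\eps_0$ put
\[
\rho=(\eps m)^{1/n},\qquad\rho_b=(\eps m)^{1/\min\{n,2b\}}\quad(b\geq2\text{ even}).
\]
By Lemma \ref{oneD}(ii), estimate \eqref{sub} holds with exponent $b$ for $r\le\rho_{b+2}$. We bound the terms in Lemma \ref{rays}(ii) after multiplication by $m^{\lambda/q}$.

\emph{The term with $F$.} If $n\lambda\ge\gamma$, take $F=B_\rho(x)$. Since $m^\lambda\le Cr^\gamma$ for $r\ge\rho$, Lemmas \ref{rays}(i) and \ref{pot}(i) bound the term by $C\cW_q(x)$. Otherwise \eqref{alt} gives $m^{(\lambda-1)/q}\le C\rho$. The directions in $\Sigma$ are $(b,\rho/2)$-good for a fixed $b\ge\alpha/2$. Taking $s=1/4$, we see that $F=\{y\in B_\rho(x):\mu(y)\ge\eps_04^{-b}m\}$ is admissible. Then
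\[
m^{\lambda/q}\rho^{-N}\int_{F\cap\Omega}|v|\dd y\le C\rho^{1-N}\int_{B_\rho(x)\cap\Omega}g^{1/q}\dd y\le C\rho\,G_\rho(x)^{1/q}\le C\cW_q(x).
\]

\emph{The radii $r\le\rho_{\ev(q)}$.} Here \eqref{sub} holds with exponent $\ev(q)-2\le q-1-2\eta$. By \eqref{subE}, Lemma \ref{pot}(ii) and $m^\lambda\le m$, these radii contribute at most $C\cW_q(x)$.

\emph{The radii $\rho_b<r\le\rho_{b+2}$ with $b\in\mathcal I$.} These intervals cover $(\rho_{\ev(q)},\rho]$. Estimate \eqref{sub} holds with exponent $b'$ as well. Define $s$ by $s^{b'+1-q/p}=r^\gamma/m$, and let $A'=\{y\in A_r:\mu(y)\ge\eps_0ms^{b'}\}$. Then $|A_r\setminus A'|\le Csr^N$. Summing over the levels $2^is$, $i\geq0$, and using $b'>q-1$, we get
\[
\int_{A'}\mu^{-\frac1{q-1}}\dd y\le Cr^Nm^{-\frac1{q-1}}s^{1-\frac{b'}{q-1}} .
\]
We apply H\"older's inequality with exponent $p$ on $A_r\setminus A'$ and with exponent $q$ on $A'$. This gives
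\[
I(r)\le C\Big(s^{1-\frac1p}r^{-\frac\gamma q}+m^{-\frac1q}s^{\frac{q-1-b'}q}\Big)r^{-\frac Nq}E(v;B_r(x)).
\]
By the choice of $s$, both terms in the bracket equal $m^{-1/q}(m/r^\gamma)^{\beta(b')/q}$. By \eqref{bprime}, $m^{\lambda-1+\beta(b')}\le m^{\beta(b')\gamma/(2b)}\le C\rho_b^{\beta(b')\gamma}$. Hence
\[
m^{\lambda/q}I(r)\le C(\rho_b/r)^{\beta(b')\gamma/q}\,r^{-N/q}E(v;B_r(x)).
\]

We integrate this over the intervals $(2^{j-1}\rho_b,2^j\rho_b]$ and collect all terms. With $r_{b,j}(x)=2^j(\eps\mu(x))^{1/(2b)}$ and some $\zeta>0$, we obtain
\begin{equation}\label{point}
\mu(x)^{\lambda/q}|v(x)|\le C\cW_q(x)+C\sum_{b\in\mathcal I}\sum_{j\ge1}2^{-2j\zeta}\,r_{b,j}(x)^{-N/q^*}E\big(v;B_{r_{b,j}(x)}(x)\big).
\end{equation}

\step{Step 3. Sufficiency: covering and truncation.}
Let $t>0$. By \eqref{point}, almost every $x$ with $|v(x)|\ge t$ and $\mu(x)>0$ either satisfies $t\mu(x)^{\lambda/q}\le C\cW_q(x)$, or belongs to one of the sets $S_{b,j}\subset\{\mu>0\}$ defined by
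\[
t\,\mu(x)^{\lambda/q}\,r_{b,j}(x)^{N/q^*}\le C2^{-j\zeta}E\big(v;B_{r_{b,j}(x)}(x)\big).
\]
Vitali's lemma gives disjoint balls $B_i$ of this form, with centers $x_i\in S_{b,j}$, such that each $x\in S_{b,j}$ lies in some $5B_i$ with $r_{b,j}(x)\le2r_{b,j}(x_i)$. The last inequality means that $\mu(x)\le2^{2b}\mu(x_i)$. Since $q^*>q>p$,
\[
t^{q^*}\int_{S_{b,j}}\mu^{\lambda q^*/q}\dd x\le C2^{-j\zeta q^*}\sum_iE(v;B_i)^{q^*}\le C2^{-j\zeta q^*}.
\]
Summing over $b$ and $j$, and using Lemma \ref{pot}(iii) and homogeneity, we get
\[
t^{q^*}\int_{\{|v|\ge t\}}\mu^{\lambda q^*/q}\dd x\le CE(v)^{q^*}\quad\text{for all }v\in\WZ,\ t>0 .
\]
Apply this with $v_k=\min\{(|u|-2^k)_+,2^k\}$ and $t=2^k$, $k\in\mathbb Z$. The gradients of the $v_k$ live on disjoint sets and $\sum_kv_k=|u|$. Therefore $\sum_kE(v_k)^{q^*}\le CE(u)^{q^*}$, and \eqref{ineq} follows.
\end{proof}

Optimality has to be understood within a restricted family such as $\cG_\lambda$, or for each fixed $x$ as in \cite{CD}. The next result explains why.

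\begin{proposition}\label{noopt}
If $\WH\hookrightarrow L^\psi(\Omega)$ for a generalized $\Phi$-function $\psi$, then there is another one, $\tilde\psi\ge\psi$, with $\WH\hookrightarrow L^{\tilde\psi}(\Omega)\subsetneq L^\psi(\Omega)$.
\end{proposition}

\begin{proof}
Choose a compact set $F\subset\Omega$ with $|F|>0$ and numbers $K_n\ge1$ such that $\psi(\cdot,n)\le K_n$ on $F$ for all $n\geq1$. Take small $\delta_n\le2^{-n}/K_n$. Let $F_n\subset F$ satisfy $|F_n\cap Q|=\delta_n|F\cap Q|$ for each cube $Q$ of a grid of side $\delta_n$. With $u_Q$ the mean of $u$ over $Q$, Poincar\'e's inequality on the cubes meeting $F$ gives
\[
\int_{F_n}|u|\dd x\le\sum_Q\Big(\int_Q|u-u_Q|\dd x+\delta_n|Q||u_Q|\Big)\le C\delta_n\|u\|_{W^{1,1}(\Omega)}.
\]
Let $w=\sum_nn^{-2}\delta_n^{-1}\chi_{F_n}$ and $\tilde\psi(x,t)=\psi(x,t)+w(x)t$. Then $\WH\hookrightarrow L^{\tilde\psi}(\Omega)$. The function $v=\sup_nn\chi_{F_n}$ satisfies $\int_\Omega\psi(x,v)\dd x\le|F|$, but $\int_\Omega wv\dd x\ge|F|\sum_n1/n=\infty$.
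\end{proof}

\section{Boundedness of weak solutions under critical growth}\label{S5}

We impose the critical structure conditions of \cite[Section 5]{HW}. Here the exponents and $\mu$ are evaluated at $x$, and $s'=s/(s-1)$.
\begin{itemize}
\item[(S)] $\mathcal A,\mathcal B,\mathcal C$ are Carath\'eodory functions and, for positive constants $a_i$,
\begin{align*}
|\mathcal A(x,t,\xi)|&\le a_1\big[1+|t|^{p^*/p'}+\mu^{\frac{N-1}{N-q}}|t|^{q^*/q'}+|\xi|^{p-1}+\mu|\xi|^{q-1}\big],\\
\mathcal A(x,t,\xi)\cdot\xi&\ge a_2\cH(x,|\xi|)-a_3\big[1+\cG^*(x,|t|)\big],\\
|\mathcal B(x,t,\xi)|&\le a_4\big[1+|t|^{p^*-1}+\mu^{q^*/q}|t|^{q^*-1}+|\xi|^{p/(p^*)'}+\mu^{\frac{N+1}N}|\xi|^{q/(q^*)'}\big],\\
|\mathcal C(x,t)|&\le a_5\big[1+|t|^{p_*-1}+\mu^{q_*/q}|t|^{q_*-1}\big].
\end{align*}
\end{itemize}
Let $X=\WZ$ for \eqref{D} and $X=\WH$ for \eqref{N}. In the first case all boundary integrals below are omitted. A weak solution is a function $u\in X$ such that, for every $\varphi\in X$, the integrals in
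\[
\int_\Omega\mathcal A(x,u,\nabla u)\cdot\nabla\varphi\dd x=\int_\Omega\mathcal B(x,u,\nabla u)\varphi\dd x+\int_\Gamma\mathcal C(x,u)\varphi\dd\sigma
\]
converge and the identity holds.

\begin{theorem}\label{bdd}
Let \textup{(H)} be satisfied, with no further assumption on $\mu$ or $q/p$.
\begin{itemize}
\item[(i)] All weak solutions of all problems \eqref{D} satisfying \textup{(S)} belong to $L^\infty(\Omega)$ if and only if $\WZ\hookrightarrow L^{\cG^*}(\Omega)$.
\item[(ii)] All weak solutions of all problems \eqref{N} satisfying \textup{(S)} belong to $L^\infty(\Omega)\cap L^\infty(\Gamma)$ if and only if both \eqref{emb} and \eqref{tr} hold.
\end{itemize}
If an embedding fails, an unbounded solution exists with $\mathcal A=|\xi|^{p-2}\xi+\mu|\xi|^{q-2}\xi$ and with $\mathcal B$ independent of $\xi$.
\end{theorem}

\begin{proof}
\step{Step 1. A superlinear estimate.}
Assume that the embeddings hold, and let $Z(v)=\int_\Omega\cG^*(x,|v|)\dd x+\int_\Gamma\cT^*(x,|v|)\dd\sigma$. We claim that for some $\delta>0$,
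\begin{equation}\label{super}
Z(v)\le C\cE(v)^{1+\delta}\quad\text{for all }v\in X\text{ with }\cE(v)\le1 .
\end{equation}
Take a finite smooth partition of unity $\{\chi_i\}$ on $\close$ such that $\min p_*\ge(1+\delta)\max p$ and $\min q_*\ge(1+\delta)\max q$ on the support of each $\chi_i$. Let $v\neq0$ and $t_i=\cE(v)^{1/\max q}\le1$, with the maximum taken over that support. Then $\cE(\chi_iv/t_i)\le C$, hence $Z(\chi_iv/t_i)\le C$. Since $q^*>q_*$, the two weighted terms of $Z(\chi_iv)$ are at most $Ct_i^{\min q_*}\le C\cE(v)^{1+\delta}$. The two unweighted terms are treated in the same way, using \eqref{pemb} and $t_i=\cE(v)^{1/\max p}$. Summing over $i$ gives \eqref{super}.

\step{Step 2. The iteration.}
Let $u$ be a weak solution. For $\kappa\geq1$ put $\kappa_n=\kappa(2-2^{-n})$ and $v_n=(u-\kappa_n)_+$. For large $\kappa$ we have $\cE(v_n)\le\cE(v_0)\le1$. For $t\ge1$ we have $1+\cH(x,t)\le C\cG^*(x,t)$ and, by Young's inequality,
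\[
t|\mathcal B(x,t,\xi)|\le\tfrac{a_2}2\cH(x,|\xi|)+C\cG^*(x,t),\qquad t|\mathcal C(x,t)|\le C\cT^*(x,t).
\]
On $\{u>\kappa_{n+1}\}$ we have $1\le u\le2^{n+2}v_n$. Testing with $v_{n+1}$ therefore gives
\[
\cE(v_{n+1})\le C\int_{\Omega\cap\{u>\kappa_{n+1}\}}\cG^*(x,u)\dd x+C\int_{\Gamma\cap\{u>\kappa_{n+1}\}}\cT^*(x,u)\dd\sigma\le C2^{n(q^*)^+}Z(v_n).
\]
By \eqref{super}, $Z(v_{n+1})\le KL^nZ(v_n)^{1+\delta}$, with $K,L>1$ independent of $\kappa$. As $\kappa\to\infty$ we have $Z(v_0)\to0$, so we may arrange $Z(v_0)\le K^{-1/\delta}L^{-1/\delta^2}$. Induction then gives $Z(v_n)\le L^{-n/\delta}Z(v_0)\to0$. Thus $u\le2\kappa$ in $\Omega$ and on $\Gamma$. The same argument applies to $-u$.

\step{Step 3. Construction of a nonlinearity.}
Now suppose that an embedding fails. Let $(S,\nu,s)$ be $(\Omega,\mathrm dx,q^*)$ or $(\Gamma,\sigma,q_*)$ accordingly. By the closed graph theorem and \eqref{pemb}, there is $0\le w\in X$ with $\int_S\mu^{s/q}w^s\dd\nu=\infty$. For $k\ge1$ put
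\[
w_k=\min\{(w-2^k)_+,2^k\},\qquad S_k=\{x\in S:2^{k+1}\le w(x)<2^{k+2}\}.
\]
Then $\sum_k\cE(w_k)\le\cE(w)$, and $w_k=2^k$ on $S_k$. Fix a nontrivial continuous $\zeta\colon\R\to[0,1]$ supported in $[1/2,1]$, and let
\[
f_k(x,t)=\chi_{S_k}(x)\mu(x)^{s(x)/q(x)}|t|^{s(x)-1}\zeta(2^{-k}t),\qquad L_k=\int_S\int_\R f_k\dd t\dd\nu<\infty .
\]
Since $L_k\ge c\int_{S_k}\mu^{s/q}w^s\dd\nu$, we have $\sum_kL_k=\infty$. So the set $\mathcal K$ of those $k$ with $L_k>2\cE(w_k)$ is infinite. For $k\in\mathcal K$ we have $\nu(S_k)>0$, hence $\cE(w_k)>0$. Define
\[
f=\sum_{k\in\mathcal K}\frac{2\cE(w_k)}{L_k}f_k,\qquad F(x,t)=\int_0^tf(x,\tau)\dd\tau .
\]
The sets $S_k$ are disjoint, so $f$ is a Carath\'eodory function with $0\le f\le\mu^{s/q}|t|^{s-1}$. Moreover, $F(\cdot,\infty)$ and $\sup_tf(\cdot,t)$ belong to $L^1(S,\nu)$, because $\sup_tf_k\le C2^{-k}\int_\R f_k\dd t$.

\step{Step 4. An unbounded minimizer.}
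On $X$ consider
\[
\mathcal J(v)=\int_\Omega\Big[\frac{|\nabla v|^p+|v|^p}p+\mu\frac{|\nabla v|^q+|v|^q}q\Big]\dd x-\int_SF(x,v)\dd\nu .
\]
The last integral is bounded. It is also weakly sequentially continuous, by the compact embedding of $W^{1,p^-}(\Omega)$ in $L^1(S,\nu)$ and dominated convergence. So $\mathcal J$ has a minimizer $u$, which satisfies the Euler-Lagrange identity for bounded $\varphi\in X$. Since $f\ge0$, truncation and monotone convergence extend the identity to all $0\le\varphi\in X$, and hence to all of $X$.

Thus $u$ is a weak solution with $\mathcal A$ as stated. If $S=\Omega$, then $\mathcal B=f-|t|^{p-2}t-\mu|t|^{q-2}t$ and $\mathcal C=0$. If $S=\Gamma$, then $\mathcal B=-|t|^{p-2}t-\mu|t|^{q-2}t$ and $\mathcal C=f$. These data satisfy (S).

Suppose that $u$ is bounded. Pick $k\in\mathcal K$ with $u\le2^{k-1}$, and let $v=\max\{u,w_k\}\in X$. Passing from $u$ to $v$ increases the first integral in $\mathcal J$ by at most $\cE(w_k)$. On the other hand, $F(x,v)\ge F(x,u)$ on $S$, while on $S_k$ we have $F(x,u)=0$ and $F(x,v)=F(x,\infty)$. So the second integral increases by at least $2\cE(w_k)$. Hence $\mathcal J(v)<\mathcal J(u)$, a contradiction.
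\end{proof}

Combining Theorems \ref{main} and \ref{bdd}, we obtain the exact range of validity of \cite[Theorems 5.1 and 5.2]{HW}.

\begin{corollary}
Let $p,q$ be as in \textup{(H)} and let $\alpha\in(0,\infty]$. The weak solutions of \eqref{D} are bounded for all $\mu\in C_+^\alpha$ and all data satisfying \textup{(S)} if and only if \textup{(R$_\Omega$)} holds. The same statement is true for \eqref{N} if and only if \textup{(R$_\Omega$)} and \textup{(R$_\Gamma$)} hold.
\end{corollary}

\end{document}
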